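# Asymptotically shortest q-(1+q) expansions of the q-Stirling numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Readdy wrote the $q$-Stirling numbers of both kinds as sums of terms $q^a(1+q)^b$. Their expansions of the $n$th row use $n^{n-o(n)}$ terms. We prove that the minimum is $(1+o(1))2^{n-1}$. For a wide range of $k$, we show that the minimum for the $(n,k)$ entry is $\binom{n-1}{k-1}$, up to an exponentially small relative error.

## 1. Introduction

Put $t=1+q$ and $[j]=[j]_q=1+q+\dots+q^{j-1}$. The $q$-Stirling numbers are the complete and elementary symmetric functions
$$S_q[n,k]=h_{n-k}([1],\dots,[k]),\qquad c_q[n,k]=e_{n-k}([1],\dots,[n-1]);\tag{1}$$
see [1, §10]. Each is a sum of
$$B=\binom{n-1}{k-1}$$
products of $n-k$ $q$-integers.

For $f\in\mathbb N[q]$, let $\mu(f)$ be the least number of terms $q^at^b$, counted with repetition, whose sum is $f$. Setting $q=0$ shows that $\mu\ge B$ for both polynomials in (1).

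**Previous results.** Following work of Fu, Reiner, Stanton and Thiem [4] on Gaussian coefficients, Cai and Readdy [1, Goal 1] asked for compact expansions of this form. Their main enumerative theorems expand $S_q[n,k]$ over allowable restricted growth words and $c_q[n,k]$ over allowable rook placements.

All their terms have $b\le n-k$. Evaluating at $q=1$ shows that they use at least $(k/2)^{n-k}$ terms for one entry, and $n^{n-o(n)}$ terms for a row. Later papers give further identities [2] and type B analogues [7], but I know of no shorter expansions of (1). For Gaussian coefficients, Ehrenborg and Readdy [3] shortened the expansion of [4] and asked for the smallest possible index set.

**New results.**

**Theorem 1.** Fix $\alpha>0$. There is $\beta>0$ such that
$$\mu(f)=\bigl(1+O(e^{-\beta n})\bigr)\binom{n-1}{k-1}$$
uniformly in each of the following cases:

- $f=S_q[n,k]$ and $(\tfrac15+\alpha)n\le k\le(1-\alpha)n$;
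- $f=c_q[n,k]$ and $\alpha n\le k\le(1-\alpha)n$.

Moreover, for an absolute $\beta>0$, both $\sum_{k=1}^n\mu(S_q[n,k])$ and $\sum_{k=1}^n\mu(c_q[n,k])$ are $\bigl(1+O(e^{-\beta n})\bigr)2^{n-1}$.

The next theorem covers every $k$. Throughout, $Y=2/\sqrt3=1.1547\ldots$

**Theorem 2.** The following hold uniformly for $1\le k\le n$.

(a) Both polynomials in (1) satisfy $\mu\le 2^{n-k}B+n^4$.

(b) $\mu(c_q[n,k])=Be^{o(n)}$. For fixed $\alpha>0$ and $k\le(1-\alpha)n$, it is at most $(2+o(1))B+n^4$. In particular, $[n]!=c_q[n+1,1]$ is a sum of $O(n^4)$ terms.

(c) $\mu(S_q[n,k])\le BY^{n-k}e^{o(n)}$. If $k\to\infty$ and $k=o(n)$, then $\mu(S_q[n,k])=Y^{n+o(n)}$.

By (c), some lower bound on $k/n$ is necessary in the first case of Theorem 1. I do not claim that $1/5$ is the true threshold.

As a small example, $S_q[5,3]=3+t^2+2t^3+q^3t$ has 7 terms, against 11 in [1]. Similarly, $\genfrac[]{0pt}{}{5}{2}_q=1+qt^2+q^3t^2+q^6$ has 4 terms, against 5 in [3]. So the expansion believed minimal in [3] is not minimal.

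Expansions meeting our bounds can be computed in time polynomial in $n$, as lists of multiplicities (Lemma 3). I do not give a natural word statistic for them. They cannot come from Boolean interval partitions of the Stirling posets of [1]: every element there has at most $2(n-k)$ upper covers, so such a partition has at least $(k/4)^{n-k}$ parts.

The proof first reduces to real coefficients (§2). A contour integral then gives an almost nonnegative solution of Pascal's recurrence, and from it an efficient expansion of a product of $q$-integers (§§3–5). Finally we sum over the products in (1) (§§6–7).

## 2. Real expansions and rounding

Let $f=\sum f_aq^a$ have nonnegative coefficients and degree $D$. An *expansion* is an identity $f=\sum w_{a,b}q^at^b$ with real $w_{a,b}\ge0$. It is supported on
$$\Delta=\{(a,b)\in\mathbb Z^2:a,b\ge0,\ a+b\le D\}.$$
Its *mass* is $\sum w_{a,b}$. Let $\lambda(f)$ be the least mass of an expansion. Then $\lambda$ is subadditive and submultiplicative.

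Call a term *bottom* if $a=0$, and *top* if $a>0$ and $a+b=D$. The bottom terms have mass $f_0$, and the top terms have mass at most $f_D$.

For an array $J$ on $\Delta$, extended by zero, and $(a,b)\in\Delta$, put
$$\partial J(a,b)=J(a,b)-J(a,b+1)-J(a-1,b+1).$$
Write $J_b(q)=\sum_aJ(a,b)q^a$. Then $\sum_a\partial J(a,b)q^a=J_b-tJ_{b+1}$, so
$$\sum_\Delta\partial J(a,b)q^at^b=J_0(q),\qquad \sum_\Delta\partial J(a,b)=J_0(1)-\sum_{b\ge1}J_b(1).\tag{2}$$

The next lemma resembles the rounding of Bernstein coefficients by Nacu and Peres [6]; see also [5, §2].

**Lemma 3.** If $f\in\mathbb N[q]$, then $\mu(f)\le\lambda(f)+D(D+1)/2$. Also, $\lambda([k])\le2$ for all $k$.

*Proof.* Take an expansion $w$ of least mass, and put $J_b=\sum_a\sum_{b'\ge b}w_{a,b'}q^at^{b'-b}$. Then $J_0=f$ and $\partial J=w$. Round every entry of $J$ down. This leaves $J_0$ unchanged, and it preserves $\partial J\ge0$ because $\lfloor x+y\rfloor\ge\lfloor x\rfloor+\lfloor y\rfloor$. By (2) we obtain an integer expansion, and the mass increases by at most the number of cells with $b\ge1$.

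For $f=[k]$, take $J(a,b)=2^{-b}$. Then $\partial J\ge0$, and only bottom and top terms occur. ∎

For the polynomials (1) we therefore have
$$\mu(f)\le\lambda(f)+n^4,\tag{3}$$
and Theorem 2(a) follows. Finding $w$ is a linear program of size polynomial in $n$, which gives the algorithm mentioned above.

## 3. An inequality for q-integers

We fix two absolute constants. Near $0$ we have $\log[k]=q+q^2/2+O(q^3)$, uniformly for $k\ge3$. Choose $\eta\in(0,1/10]$ such that
$$\bigl|(\log[k])''-1\bigr|\le\tfrac12,\qquad(\log[k])'''=O(1)\qquad(|q|\le2\eta,\ k\ge3).\tag{4}$$
Then choose $r_0\in(0,1)$ with
$$r_0\bigl(2+3\log(1/r_0)\bigr)\le\eta^2/32.\tag{5}$$
In §§3–5, implied constants and the positive constants $c$ are absolute.

Let $\omega=e^{2\pi i/3}$. For $r\in[r_0,1]$ and $s\in[0,1]$, let $q(r,s)=\rho e^{i\theta}$ be the point of the closed upper half-plane with
$$|q|=r^s,\qquad|1+q|=(1+r)^s.$$
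Here $\theta\le2\pi/3$, and $\theta\le\pi/2$ if $s\ge1/2$. As $s$ decreases from $1$ to $0$, this point traces a path $\Gamma_r$ from $r$ to $\omega$.

We have
$$4r^s\sin^2(\theta/2)=(1+r^s)^2-(1+r)^{2s}.$$
The right side is smooth, is positive for $s<1$, and has a simple zero at $s=1$. Hence the following hold uniformly in $r$:

- $1-s\asymp\theta^2$;
- the path $z=\log q(r,s)$ has bounded length;
- near its start, this path can be parametrized by $\theta$, with $z'(\theta)=i+O(\theta)$.

**Lemma 4.** Let $k\ge3$ and $q=q(r,s)$.

(a) If $s\ge1/2$ and $P=1/s$, then
$$|[k]_q|^P\le[k]_r-\frac{\theta^2}{400}\sum_{2\le j<k,\ j\theta\le1}j^2\rho^j.$$

(b) For all $s$, we have $|[k]_q|\le[k]_r^{\,s}\,Y^{1-s}$.

*Proof.* (a) We may assume $1<P\le2$, so $0<\theta\le\pi/2$. Define
$$\kappa(v)=\frac{(1+v^P)^{2/P}-1-v^2}{2v},\qquad\text{so that }\kappa(\rho)=\cos\theta.$$
The function $(1+x)^{2/P}-1-x^{2/P}$ is concave, vanishes at $0$, and has slope at most $2/P$ there. Thus $\kappa(v)/v^{P-1}$ is nonincreasing and is at most $1/P\le2^{1-P}$. In particular, $\cos\theta\le(\rho/2)^{P-1}$.

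*Adding one term.* Suppose $j\ge1$ and $j\theta\le\pi$, and put $u=[j]_q$. The sums $\sum_{p=1}^l\cos p\theta$ are nonnegative for $l<j$, so Abel summation gives $\operatorname{Re}u\ge1$. Also $|u|\le j\le2^{j-1}$. Hence $v=\rho^j/|u|$ is at most $\rho$, and
$$\kappa(v)\ge(v/\rho)^{P-1}\cos\theta\ge(\rho/2)^{(j-1)(P-1)}\cos\theta\ge\cos^j\theta.$$

Pairing $q^p$ with $q^{j-1-p}$ shows that $0\le\arg u\le(j-1)\theta/2$. So the angle between $u$ and $q^j$ lies in $[(j+1)\theta/2,\pi]$. Put
$$d_j=\cos^j\theta-\cos\tfrac{(j+1)\theta}2.$$
Then $d_j\ge0$. This is clear if $(j+1)\theta\ge\pi$. Otherwise it follows from $(j+1)/2\ge\sqrt j$, because $-x^{-2}\log\cos x$ increases on $(0,\pi/2)$. If $2\le j\le1/\theta$, then $x=(j+1)\theta/2\le3/4$, and
$$d_j\ge-\tfrac49x^2+\tfrac12x^2-\tfrac1{24}x^4\ge j^2\theta^2/200.$$

Let $Z=(|u|^P+r^j)^{1/P}$, so $1\le Z\le2|u|$. The law of cosines gives $Z^2-|u+q^j|^2\ge2|u|\rho^jd_j$. Therefore
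$$Z^P-|u+q^j|^P\ge Z-|u+q^j|\ge\rho^jd_j/2.$$
That is, $|[j+1]_q|^P\le|[j]_q|^P+r^j-\rho^jd_j/2$. Iterating proves (a) for $k\le j_0$, where $j_0$ is an integer nearest to $\pi/\theta$.

*The case $k>j_0$.* Put $R=\rho^{j_0}$. Every $j$ with $j\theta\le1$ is less than $j_0$, and $P\le2$. So it suffices to prove $|[k]_q|^2\le|[j_0]_q|^2+R^2$. Using $|j_0\theta-\pi|\le\theta/2$ and $|1-q^k|\le1+\rho R$, we get
$$|1-q^{j_0}|^2+R^2|1-q|^2-|1-q^k|^2\ge2R\bigl(\cos\tfrac\theta2-\rho+R(1-\rho\cos\theta)\bigr).$$
The right side is nonnegative if $\rho\le\cos(\theta/2)$. Otherwise, concavity of $\log\cos$ gives
$$R\ge\cos^{j_0}(\theta/2)\ge2^{-j_0\theta/\pi}\ge2^{-5/4}>\tfrac13.$$
Since $1-\rho\cos\theta\ge1-\cos\theta\ge3(1-\cos\frac\theta2)$, the right side is again nonnegative.

(b) By (a) we may assume $s\le1/2$. Then $\tau=|1+q|$ satisfies $1\le\tau^2\le1+\rho^2$, so
$$\tau^2|1-q|^2=\tau^2(2+2\rho^2-\tau^2)\ge1+2\rho^2.$$
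Since $1+2\rho^2\ge3\rho^{4/3}$, it follows that
$$\frac{|[k]_q|^2}{\tau^2}\le\frac{(1+\rho^2)^2}{1+2\rho^2}\le1+\tfrac13\rho^{8/3}\le Y^2.\tag{6}$$
If $r\ge1/2$, then $[k]_r\ge\frac76(1+r)\ge Y(1+r)$, and (b) follows. If $r\le1/2$, it suffices to check $1+\frac132^{-8s/3}\le(4/3)^{1-s}$. This holds at $s=0$ and $s=1/2$, and hence in between by log-convexity of the left side. ∎

**Lemma 5.** There is an absolute $\theta_0\in(0,1/2]$ with the following property. Let $k\ge3$, $r\in[r_0,1]$ and $\ell=[k]_r$.

(a) If $q=q(r,s)$ and $\theta\le\theta_0$, then $|[k]_q|\le\ell^s\exp(-c\min(\ell^2\theta^2,1))$.

(b) On $|z-\log r|\le1/(64\ell)$, the function $\log[k]_{e^z}$ is analytic. Its second and third derivatives there are $O(\ell^2)$ and $O(\ell^3)$.

*Proof.* Put $\Lambda=\min(k,1/(1-r))$, so $\Lambda/2\le\ell\le\Lambda$.

(a) Choose $\theta_0$ so small that, for $0<\theta\le\theta_0$, the parametrization by $\theta$ is valid, $s\ge1/2$ and $\theta^{s-1}\le2$. We have $|[k]_q|\le4/\theta$. If $\ell\theta\ge256$, this gives $|[k]_q|/\ell^s\le8(\ell\theta)^{-1/2}\le1/2$.

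If $\ell\theta<256$, the sum in Lemma 4(a) includes $j=2$. It also includes all $2\le j\le\ell/256$, and for these $\rho^j\ge r^j\ge1/2$. So the sum is at least $c\ell^3$, which proves (a).

(b) For $|w|\le1/(32\ell)$,
$$\bigl|[k]_{re^w}-\ell\bigr|\le|w|\sum_{j<k}j(re^{|w|})^j\le4\Lambda^2|w|\le\ell/2.$$
Apply Cauchy's estimates to $\log([k]_{re^w}/\ell)$. ∎

## 4. Admissible bounds

Let $g=[k_1]\cdots[k_m]$ with all $k_j\ge3$. Call $T>0$ *admissible* for $g$ if:

- **(A1)** $|g(q(r,s))|\le g(r)^sT^{1-s}$ for all $r\in[r_0,1]$ and $s\in[0,1]$;
- **(A2)** $|g(e^{i\theta})|\le T$ for $2\pi/3\le\theta\le\pi$;
- **(A3)** $|g(q)|\le T|q|^{3r_0m}$ whenever $|1+q|=1$ and $\eta\le|q|\le1$.

Admissible bounds may be increased, and they multiply when the products are multiplied.

**Lemma 6.** (a) $Y^m$ is admissible.

(b) Let $0<\varepsilon<1/10$ and $U=\{q:|q|\le1,\ |1-q|\ge\sqrt3-\varepsilon\}$. There are $L\ge3$ and $\delta>0$, depending only on $\varepsilon$, such that
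$$T=e^{-\delta m}+e^{\varepsilon m}\max_U|g|$$
is admissible whenever all $k_j\ge L$.

*Proof.* (a) It suffices to take $m=1$. Condition (A1) is Lemma 4(b), and (A2) follows from $|[k]|\le2/|1-q|$. If $|1+q|=1$ and $|q|=\rho\in[\eta,1]$, then $|1-q|^2=1+2\rho^2$. As in (6),
$$|[k]|^2\le1+\rho^2/3\le Y^2e^{-(1-\rho)/4}\le Y^2\rho^{6r_0}.$$
The last step uses $\log(1/\rho)\le(1-\rho)/\eta$ and $r_0\le\eta/24$.

(b) Put $M=\max_U|g|$, so $M\le2^m$. Condition (A2) is immediate.

For (A3), choose $\rho_0<1$ so that the points with $\rho\ge\rho_0$ lie in $U$ and satisfy $\rho^{3r_0}\ge e^{-\varepsilon}$. The second summand of $T$ handles these points. By (5), $\rho^{3r_0}\sqrt{1+2\rho^2}>1$ on $[\eta,\rho_0]$. So on that range, for large $L$ and small $\delta$,
$$|[k]|\le\frac{1+\rho_0^L}{\sqrt{1+2\rho^2}}\le e^{-\delta}\rho^{3r_0}\qquad(k\ge L).$$

For (A1), choose $s_0>0$ so that $s\le s_0$ implies $q(r,s)\in U$ and $2^s\le e^{\varepsilon(1-s)}$. For such $s$ we have $|g|\le M^{1-s}2^{ms}\le T^{1-s}$, and $g(r)\ge1$. For $\theta\le\theta_0$, use Lemma 5(a) and $1-s\asymp\theta^2$.

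It remains to show that $|[k]_q|/[k]_r^s$ is at most a constant less than $1$ when $s\ge s_0$, $\theta\ge\theta_0$ and $k$ is large. By compactness, consider a sequence with $k\to\infty$ along which $(r,s)$ converges. If $r\to1$, the ratio tends to $0$. Otherwise it tends to $(1-r)^s/|1-q|$, evaluated at the limit point. There $q$ is not real, so with $P=1/s$,
$$|1-q|^P+|1+q|^P\ge2\Bigl(\frac{|1-q|+|1+q|}2\Bigr)^P>2.$$
Thus $|1-q|^P>1-r$, and the limit is less than $1$. ∎

## 5. Expanding a product of q-integers

Call $g=[k_1]\cdots[k_m]$ *balanced* if $1\le m\le n$, all $k_j\in[3,n]$, and
$$\sum_jk_j^2\ge n^{1/3}\max_jk_j^2.$$
This forces $m\ge n^{1/3}$. Let $D=\deg g$, so $D\le n^2$. For integers $a$ and $b\ge0$, define
$$I(a,b)=\frac1{2\pi i}\int_{\bar\omega}^{\omega}\frac{g(q)\,dq}{q^{a+1}t^b}=\frac1\pi\operatorname{Im}\int_r^\omega\frac{g(q)\,dq}{q^{a+1}t^b}.$$
The first integral follows the unit circle through $1$. The second follows any path in the upper half-plane from any $r>0$. Since $t=1+q$ and $g$ is palindromic,
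$$I(a,b)=I(a,b+1)+I(a-1,b+1),\qquad I(a,b)=I(D-a-b,b).\tag{7}$$

**Proposition 7.** There are absolute constants $\delta_0,C_0>0$ such that the following holds for large $n$. If $g$ is balanced and $T\ge e^{-\delta_0m}$ is admissible, then
$$I(a,b)\ge-n^{C_0}T\qquad(b\ge0,\ -1\le a\le D-b+1).$$

*Proof.* By (7) we may assume $2a+b\le D$. Put $F(q)=g(q)q^{-a}t^{-b}$. Then $F'(1)\ge0$. So either $F$ has a critical point in $[r_0,1]$, or $F'(r_0)>0$.

**Case 1: $F'(r)=0$ for some $r\in[r_0,1]$.** Put $W=F(r)$ and integrate along $\Gamma_r$, so that $\pi I(a,b)=\operatorname{Im}\int F(e^z)\,dz$. On this path, (A1) gives
$$|F(q)|=W^s\,|g(q)|/g(r)^s\le W^sT^{1-s}.\tag{8}$$
Let $C_1$ be a large absolute constant. If $W\le n^{C_1}T$, then $|I(a,b)|=O(n^{C_1}T)$, which suffices. We assume $W>n^{C_1}T$ and prove $I(a,b)>0$.

Put $\ell_j=[k_j]_r$, $\ell=\max\ell_j$ and $V=\sum\ell_j^2\le n^3$. Since $[k]_r/k$ is nonincreasing in $k$, balance gives $V/\ell^2\ge n^{1/3}$.

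We have $W^{s-1}\le\exp(O(\delta_0m\theta^2))$. For $\theta\le\theta_0$ we also have $\min(\ell_j^2\theta^2,1)\ge\theta^2$. If $\delta_0$ is small enough, the equality in (8) and Lemma 5(a) therefore give
$$\frac{|F(q)|}W\le\exp\Bigl(-c\sum_j\min(\ell_j^2\theta^2,1)\Bigr)\le\exp\bigl(-cV\min(\theta^2,\ell^{-2})\bigr)\qquad(\theta\le\theta_0).\tag{9}$$

Let $h(z)=\log F(e^z)$ and $\sigma^2=h''(\log r)$. Since $h'(\log r)=0$, letting $\theta\to0$ in (9) gives $\sigma^2\ge2cV$. Lemma 5(b) gives
$$\sigma^2+\frac{br}{(1+r)^2}=O(V).$$
Hence $\sigma^2\asymp V$ and $b=O(V)$. Consequently $h'''=O(V\ell)$ on $|z-\log r|\le1/(64\ell)$.

Put $\theta_1=V^{-1/2}\log n=o(1/\ell)$. For $\theta\le\theta_1$,
$$h(z(\theta))=\log W-\sigma^2\theta^2/2+O(n^{-1/6}\log^3n).$$
This part of the path contributes $(i\sqrt{\pi/2}+o(1))W/\sigma$ to the integral. By (9), the part $\theta_1\le\theta\le\theta_0$ contributes $O(We^{-c\log^2n})$. On the rest, $1-s\ge c$, so by (8) it contributes $O(Wn^{-cC_1})$. Both errors are $o(W/\sigma)$ if $C_1$ is large. Thus $I(a,b)>0$.

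**Case 2: $F'(r_0)>0$.** Put $G=\log g$ near $0$. By (4), $\operatorname{Re}G''\ge m/2$ on $|q|\le2\eta$, and $0<G'\le2m$ on $[-\eta,\eta]$. In particular,
$$\operatorname{Re}G(\xi+iy)\le G(\xi)-my^2/4\qquad(-\eta\le\xi\le\eta,\ 0\le y\le\eta).\tag{10}$$
The condition $F'(r_0)>0$ gives $a<2r_0m$. So $A=a+1$ satisfies $0\le A\le3r_0m$ for large $n$. By (5),
$$g(r_0)r_0^{-A}\le e^{m\eta^2/32}.\tag{11}$$

Integrate $gq^{-A}t^{-b}$ vertically from $r_0$ to $r_0+i\eta$, then leftwards to the circle $|t|=1$, and then along that circle to $\omega$. On the last piece the integrand has modulus at most $T$, by (A3). On the horizontal piece $|q|\ge\eta\ge r_0$ and $|t|\ge1$, so by (10) and (11) its modulus is at most $e^{-m\eta^2/8}$.

For the vertical piece, write
$$q^{-A}t^{-b}=\int_{[0,\infty)}e^{-qx}\,d\nu(x)\qquad(\operatorname{Re}q>0).$$
Here $\nu$ is a positive measure, because $1/q$ and $1/(1+q)$ are Laplace transforms of positive measures. Fix $x$, and put
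$$H(q)=G(q)-qx,\qquad E(\xi)=\operatorname{Im}\int_\xi^{\xi+i\eta}e^{H(q)}\,dq.$$
We claim that
$$E(r_0)\ge-e^{H(r_0)-m\eta^2/16}.\tag{12}$$

Let $\xi$ minimize the convex function $H$ on $[-\eta,\eta]$. Shift the segment from $r_0$ to $\xi$. The real side of the resulting rectangle contributes no imaginary part. Since $H\le H(r_0)$ between $\xi$ and $r_0$, (10) gives
$$|E(r_0)-E(\xi)|\le2\eta\, e^{H(r_0)-m\eta^2/4}.$$

If $\xi=\pm\eta$, then $|\xi-r_0|\ge\eta/2$, and $H''\ge m/2$ gives $H(\xi)\le H(r_0)-m\eta^2/16$. Since $|E(\xi)|\le\eta e^{H(\xi)}$, (12) follows.

Otherwise $H'(\xi)=0$, $H''(\xi)\asymp m$ and $H'''=O(m)$. Use Taylor's formula for $y\le m^{-2/5}$ and (10) for larger $y$. This gives, uniformly in $x$,
$$E(\xi)=(1+o(1))\,e^{H(\xi)}\sqrt{\pi/(2H''(\xi))}>0.$$
Again (12) follows.

Integrating (12) against $\nu$ and using (11), the vertical piece has imaginary part at least $-e^{-m\eta^2/32}$. Taking $\delta_0\le\eta^2/32$ gives $I(a,b)\ge-O(T)$. ∎

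Moving the contour to the circle $|t|=1$ gives
$$\gamma_b(g):=I(-1,b+1)=\frac1{2\pi}\int_{-\pi/3}^{\pi/3}g(e^{i\varphi}-1)e^{-ib\varphi}\,d\varphi.\tag{13}$$

**Proposition 8.** There is an absolute $C$ such that, under the hypotheses of Proposition 7, $g$ has an expansion $w$ with these properties:

- the terms that are neither bottom nor top have mass at most $n^CT$;
- $|w_{D-b,b}-\gamma_b(g)|\le n^CT$ for $0\le b<D$.

In particular, $\lambda(g)\le2+n^CT$.

*Proof.* Put $K=n^{C_0}T$. Define $J$ on $\Delta$ by
$$J(a,0)=g_a,\qquad J(a,b)=\bigl(I(a,b)-(b+1)K\bigr)_+\quad(b\ge1),$$
where $x_+=\max(x,0)$. By (A2), $|g_a-I(a,0)|\le T$, so $J(a,0)\ge(I(a,0)-K)_+$. For $u,v\ge-K$,
$$(u-(b+2)K)_++(v-(b+2)K)_+\le(u+v-(b+1)K)_+.$$
By Proposition 7 this applies to $u=I(a,b+1)$ and $v=I(a-1,b+1)$, for every $(a,b)\in\Delta$. With (7) it gives $\partial J\ge0$. So $w=\partial J$ is an expansion of $g$.

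On $\Delta$ we have $|J-I|\le(D+1)K$. By (7), $w_{a,b}=O(DK)$ when $a>0$ and $a+b<D$. For $b<D$, (7) also gives
$$w_{D-b,b}=I(D-b,b+1)+O(DK)=\gamma_b(g)+O(DK).$$
Since $D\le n^2$, both properties follow. ∎

**Corollary 9.** Every product $g$ of $m\le n$ $q$-integers with indices at most $n$ satisfies $\lambda(g)\le Y^me^{o(n)}$, uniformly in $g$.

*Proof.* The factors $[1]=1$ and $[2]=t$ have $\lambda=1$, so remove them. Sort the other indices into dyadic intervals. Working downwards, remove the factors in each interval until reaching one that contains at least $4n^{1/3}$ factors. This removes $O(n^{1/3}\log n)$ factors, each with $\lambda\le2$. The remaining product is empty or balanced. Apply Lemma 6(a) and Proposition 8. ∎

## 6. Averaging over the products

From now on $m=n-k$, and constants may depend on $\alpha$. Let $\mathcal G$ be the set of $B$ products in one of the sums (1). Their indices lie in $\{1,\dots,N\}$, where $N=k$ for the second kind and $N=n-1$ for the first. Assume
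$$m\ge\alpha n,\qquad\text{and, for the second kind, }m\le(\tfrac45-\alpha)n.\tag{14}$$
Then $N\ge n/5$.

Let $\varepsilon>0$ be small in terms of $\alpha$. Take $U$, $L$ and $\delta\le\delta_0$ from Lemma 6(b). For $g\in\mathcal G$, let $g^*$ be the product of its factors of index at least $3$. Let $\hat g$ be the product of its factors of index at least $L$, and let $\hat m$ be their number. By Lemma 6,
$$T(g)=Y^{m-\hat m}\Bigl(e^{-\delta\hat m}+e^{\varepsilon\hat m}\max_U|\hat g|\Bigr)$$
is admissible for $g^*$. It also meets the lower bound on $T$ in Proposition 7.

**Lemma 10.** Under (14), there is $\beta_1>0$ such that $\sum_{g\in\mathcal G}T(g)=O(Be^{-\beta_1n})$.

*Proof.* Choose the multiplicities of $[1],\dots,[N]$ independently, as follows.

- For the first kind, each is Bernoulli with mean $x=m/(n-1)$.
- For the second kind, each equals $p\ge0$ with probability $(1-x)x^p$, where $x=m/n$.

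Conditioned on the multiplicities summing to $m$, the product is uniform on $\mathcal G$. This event has probability at least $1/(2n^2)$: it is the modal probability of a binomial distribution, multiplied by $k/n$ for the second kind.

Consequently, for weights $0\le y_j\le6/5$, the average over $\mathcal G$ of $y_{k_1}\cdots y_{k_m}$ is at most
$$2n^2\prod_{j=1}^N\phi(y_j),\qquad\phi(y)=\begin{cases}1-x+xy&\text{(first kind)},\\[2pt](1-x)/(1-xy)&\text{(second kind)}.\end{cases}\tag{15}$$
Take $y_j=Y$ for $j<L$ and $y_j=e^{-\delta}$ otherwise. This shows that the first summand of $T(g)$ has exponentially small average.

For the second summand, let $U'$ be the $n^{-2}$-neighbourhood of $U$. The mean value inequality gives $\max_U|\hat g|\le n^4\iint_{U'}|\hat g|$. Fix $q\in U'$, and take $y_j=Y$ for $j<L$ and $y_j=|[j]_q|$ otherwise. It suffices to prove $\prod\phi(y_j)\le e^{-cn}$ for large $n$, with $c>0$ independent of $q$ and of small $\varepsilon$. We can then take $\varepsilon<c/2$.

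Summing a geometric series gives $\sum_{j\le N}|1-q^j|^2\le2N+O(1)$. Hence the numbers $v_j=(1+y_j^2)/2\ge y_j$ satisfy
$$\tfrac12\le v_j\le\tfrac76+O(\varepsilon)+o(1),\qquad\frac1N\sum_jv_j\le\tfrac56+O(\varepsilon)+o(1).$$
For the first kind, $\prod\phi(v_j)\le\exp(-x\sum(1-v_j))\le e^{-xN/7}$.

For the second kind, $\log\phi$ is increasing and convex. Bounding it by a chord gives
$$\frac1N\sum_j\log\phi(v_j)\le\tfrac12\log\bigl(\phi(\tfrac12)\phi(\tfrac76)\bigr)+O(\varepsilon)+o(1).$$
Finally,
$$\phi(\tfrac12)\phi(\tfrac76)=\frac{(1-x)^2}{(1-x)^2+x(4-5x)/12},$$
which is at most a constant less than $1$ by (14). ∎

## 7. Proofs of the theorems

**Proof of Theorem 1.** The lower bound is $\mu(f)\ge B$. In the stated ranges $B$ is exponentially large, so by (3) it suffices to bound $\lambda(f)$. Proposition 8 gives a typical product bottom mass $1$ and top mass at most $1$. We merge the top terms of different products.

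Choose at least $N/4-1$ disjoint pairs $\{j,j+1\}$ in $(N/2,N]$. Call a pair *split* in $g$ if exactly one factor of $g$, counted with multiplicity, has its index in that pair. In the independent model of Lemma 10, pairs are split independently, with probability $2x(1-x)$ or $2x(1-x)^2$. These probabilities are bounded below in the present ranges.

By Chernoff's bound, we can choose $u=\lfloor\beta_2n\rfloor$, with $\beta_2>0$ small, so that only an exponentially small fraction of $\mathcal G$ has fewer than $u$ split pairs. Call these products *exceptional*. We also require $2^u\le e^{\beta_1n/2}$.

*Exceptional products.* Those with $g^*$ balanced have total mass $O(Be^{-cn})$, by Proposition 8 and Lemma 10.

If $g^*$ is not balanced, then $g$ has fewer than $n^{5/6}$ factors of index at least $n^{3/4}$. For the first kind this is impossible for large $n$, because the $m\ge\alpha n$ indices are distinct. For the second kind there are at most $(n+1)^{n^{3/4}+n^{5/6}}=e^{o(n)}$ such products. By Corollary 9 they have expansions of total mass $Y^me^{o(n)}$. This is $O(Be^{-cn})$, since $B=\frac kn\binom nm\ge\frac15(5/4)^m$.

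*The other products.* Partition them into classes of size $2^u$ by varying the choice of $j$ or $j+1$ in each of the first $u$ split pairs. Each $g^*$ is balanced, since it has at least $u$ indices exceeding $N/2$. Within a class $\mathcal C$, the quotient $g/g^*$ is a fixed power of $t$, so it suffices to expand $\sum_{g\in\mathcal C}g^*$.

Write $D(g)=\deg g^*$ and $D_0=\min_{\mathcal C}D(g)$. Then $D_0\ge cn^2$, and
$$\sum_{g\in\mathcal C}q^{D(g)}=q^{D_0}t^u.\tag{16}$$
Expand each $g^*$ by Proposition 8, and let $w_b(g)$ be the coefficient of its top term $q^{D(g)-b}t^b$. For $b\ge D_0$, evaluating at $q=1$ gives $w_b(g)\le n^n2^{-D_0}$, which is negligible.

To treat $b<D_0$, compare the integrals (13) for two members $g_1,g_2\in\mathcal C$. On the part of the contour with $|q|\ge1/2$, (A3) gives $|g_i^*|\le T(g_i)$. On the part with $|q|=\rho\le1/2$, every factor of $g_i^*$ has modulus at most $(1+\rho^3)/\sqrt{1+2\rho^2}\le1$. Since $[j+1]-[j]=q^j$, we get $|g_1^*-g_2^*|\le n2^{-N/2}$ there. Thus, for $b<D_0$,
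$$|w_b(g_1)-w_b(g_2)|\le E_{\mathcal C}:=n2^{-N/2}+2n^C\sum_{g\in\mathcal C}T(g).$$

Put $\bar w_b=\min_{g\in\mathcal C}w_b(g)$, so that $\sum_{b<D_0}\bar w_b\le1$. By (16),
$$\sum_{g\in\mathcal C}\sum_{b<D_0}\bar w_b\,q^{D(g)-b}t^b=\sum_{b<D_0}\bar w_b\,q^{D_0-b}t^{b+u}.$$
Replace the terms on the left by those on the right, and keep everything else. The class then has an expansion of mass at most
$$2^u+1+O\bigl(2^un^2E_{\mathcal C}\bigr).$$

There are at most $B2^{-u}$ classes. Summing over them and adding the exceptional products gives
$$\lambda(f)\le B+B2^{-u}+O\Bigl(Bn^32^{-N/2}+2^un^{C+2}\sum_{g\in\mathcal G}T(g)+Be^{-cn}\Bigr).$$
By Lemma 10 and the choice of $u$, this is $B(1+O(e^{-\beta n}))$.

*Row sums.* Apply this result for $0.21n\le k\le0.79n$. For all other $k$, the entropy bound for binomial coefficients gives $B\le e^{0.52n}$. Since $Y<e^{0.15}$, Corollary 9 and (3) show that these $k$ contribute at most $e^{0.67n+o(n)}$ in total. The claim follows from $0.67<\log2$ and $\sum_k\binom{n-1}{k-1}=2^{n-1}$. ∎

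**Proof of Theorem 2.** Part (a) was proved in §2.

(b) Suppose $k\le(1-\alpha)n$. As noted above, every $g^*$ is balanced for large $n$. Proposition 8, Lemma 10 and (3) give $\mu(c_q[n,k])\le(2+o(1))B+n^4$. For larger $k$, part (a) gives the bound $2^{\alpha n}B+n^4$. Since $\alpha$ is arbitrary, $\mu(c_q[n,k])=Be^{o(n)}$ uniformly in $k$.

(c) The upper bound follows from Corollary 9 and (3). Now let $k\to\infty$ with $k=o(n)$. Then $B=e^{o(n)}$, so only the lower bound remains.

Let $d$ be the even member of $\{k,k+1\}$. Primitive $d$th roots of unity become equidistributed as $d\to\infty$. So we can choose one, $\zeta$, with argument in $[2\pi/3,\,2\pi/3+o(1)]$. Then $|\zeta|=1$ and $|1+\zeta|\le1$, whence $\mu(S_q[n,k])\ge|S_\zeta[n,k]|$.

The factor $1-x(1-\zeta^j)$ equals $1$ when $j=d$. Therefore
$$\prod_{j=1}^k\bigl(1-x(1-\zeta^j)\bigr)=(1-x)^d-x^d.$$
By (1),
$$(1-\zeta)^mS_\zeta[n,k]=[x^m]\frac1{(1-x)^d-x^d}=\sum_{p\ge0}\binom{m+d-1}{m-pd}.$$
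One of the lower indices is within $d=o(n)$ of $(m+d-1)/2$, so this sum is at least $2^{n-o(n)}$. Since $|1-\zeta|=\sqrt3+o(1)$, we obtain $\mu(S_q[n,k])\ge Y^{n-o(n)}$. ∎
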